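\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dotp}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\M}{\mathsf M}
\newcommand{\X}{\mathsf X}
\newcommand{\cN}{\mathcal N}
\newcommand{\dgm}{\mathrm{dgm}}
\newcommand{\Pers}{\mathrm{Pers}}
\newcommand{\pers}{\mathrm{pers}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\Crit}{\mathrm{Crit}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\title{Wasserstein convergence of \v Cech persistence diagrams\\ without genericity}
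\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \v Cech persistence diagrams of random samples of a \emph{generic} $m$-dimensional submanifold of $\R^d$ are known to converge for the Wasserstein distance $\OT_p$ when $p>m$. We determine exactly when genericity can be dropped: in degree $i$, the statement holds for every submanifold with positive reach if and only if $i\le1$ or $d\le 2m+2$. It then holds for arbitrary Hausdorff approximations by subsets, with no randomness or sparsity. In the other cases we prove convergence above an explicit exponent, which is at most $(i+1)m/2$ and is optimal when $d\ge(i+1)(m+1)$. Our bounds also cover sets with no regularity, and they settle a conjecture of Schweinhart on the persistent homology dimension.
\end{abstract}

\section{Introduction}

Topological Data Analysis describes a compact set $\A\subset\R^d$ through the sublevel sets of its distance function $d_\A$. The \emph{\v Cech persistence diagram} (PD) $\dgm_i(\A)$ is the multiset of pairs $u=(u_1,u_2)$ of scales at which homology classes of degree $i$, over a fixed field, are born and die in these sets. We omit the point at infinity in degree $0$. The \emph{persistence} of $u$ is $\pers(u)=(u_2-u_1)/2$.

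Two PDs $a,b$ are compared through matchings $\gamma$, which pair each point of one diagram with a point of the other or with a point of the diagonal. The Wasserstein distances ($p\ge1$) and the total persistences ($\alpha>0$) are
\[
\OT_p(a,b)=\inf_\gamma\Big(\sum_u\|u-\gamma(u)\|_\infty^p\Big)^{1/p},
\qquad \Pers_\alpha(a)=\sum_{u\in a}\pers(u)^\alpha .
\]
These quantities govern the stability of the usual vectorizations of PDs. They are hard to control, because they are sensitive to the number of points near the diagonal. Cohen-Steiner, Edelsbrunner, Harer and Mileyko \cite{CEHM} proved that for $p>d$, the total persistence $\Pers_p$ is bounded and $\dgm_i$ is H\"older continuous for $\OT_p$ on subsets of a ball.

For data lying on a submanifold $\M$ of dimension $m$, one hopes to replace $d$ by $m$. Arnal, Cohen-Steiner and Divol \cite{ACD} did so under two assumptions. The submanifold must be \emph{generic} in the sense of \cite{ACD2}, so that in particular $d_\M$ has finitely many critical points. The sample must be either i.i.d.\ with a density bounded away from $0$ and $\infty$, or separated at a scale comparable to its Hausdorff distance to $\M$. They proved that the PDs of the samples then converge to $\dgm_i(\M)$ for $\OT_p$ when $p>m$, and that for i.i.d.\ samples and $i<m$ this fails when $p\le m$. Genericity excludes round spheres and tori of revolution, among many other shapes. We study what remains true without it.

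\medskip
\textbf{Contributions.}
For integers $1\le m<d$ and $0\le i<d$, let
\begin{equation}\label{eq:kappa}
\kappa=\min\Big\{(i+1)m,\ \Big\lfloor\frac{m(d+1)}{m+1}\Big\rfloor\Big\},
\qquad p^*=\max\{m,\kappa/2\}.
\end{equation}
One has $p^*=m$ exactly when $i\le1$ or $d\le2m+2$.
\begin{itemize}
\item \textbf{Theorem \ref{thm:main}:} Let $\X$ be a finite union of $C^{1,1}$ pieces of dimension $m$, and let $p>p^*$. On the family of \emph{all} compact subsets of $\X$, the total persistence $\Pers_p$ is bounded and $\dgm_i$ is H\"older continuous for $\OT_p$. For an arbitrary compact set $\X$ of upper box dimension $m$, the same holds for $p>\max\{m,(d-1)/2\}$.
\item \textbf{Theorem \ref{thm:manifold} and Corollary \ref{cor:random}:} Let $\M$ be any compact submanifold with positive reach, and assume $i\le1$ or $d\le2m+2$. Then every compact $\A\subset\M$ satisfies
\[
\OT_p^p(\dgm_i(\A),\dgm_i(\M))\le C\,d_H(\A,\M)^{p-m}\qquad\text{for } p>m.
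\]
This is the rate obtained in \cite{ACD} for separated samples of generic submanifolds. For i.i.d.\ samples we obtain the exact first-order asymptotics, and a law of large numbers for the total persistence.
\item \textbf{Theorem \ref{thm:sharp}:} Whenever $i\ge2$ and $d\ge2m+3$, there is a smooth submanifold whose random samples fail to converge for every $p\le m+1/6$. The range above is therefore the largest possible. Moreover, $p^*$ is the optimal exponent whenever $d\ge(i+1)(m+1)$.
\item \textbf{Corollary \ref{cor:dimension}:} The persistent homology dimensions of a bounded subset of $\R^d$ equal its upper box dimension as soon as the latter is close enough to $d$. This was conjectured by Schweinhart \cite{Sch}, who proved it for $d=2$.
\end{itemize}

To our knowledge, the best earlier conditions that did not involve genericity were $p>d$ \cite{CEHM} and $p>m\min\{i+1,\lceil d/2\rceil\}$ \cite{Sch}. For a surface in $\R^6$ and $i=2$, for instance, both read $p>6$, whereas ours reads $p>2$. When $p^*>m$, our results complement those of \cite{ACD}, which give the better exponent $m$ in the generic case.

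\medskip
\textbf{Related work.}
Section \ref{sec:manifolds} uses two results of \cite{ACD} that do not require genericity: the Improved Bottleneck Stability Theorem, and a law of large numbers for microscopic features, which builds on \cite{DP,GTT}. Perez \cite{Per} studied related dimension questions for functions defined on the set itself, rather than on the ambient space.

Several of our tools are classical. The regularization in Lemma \ref{lem:reg} is that of Lasry and Lions \cite{LL}; for point clouds it is closely related to Edelsbrunner's skin surfaces \cite{Ede}. Bounding topology by polynomial approximation on cubes is Yomdin's method \cite{Yom}, which was developed for barcodes in \cite{BPP}. Lemma \ref{lem:classes} adapts Dudley's approximation of convex bodies \cite{Dud} by means of Minty's parametrization \cite{Min}. Lemma \ref{lem:thick} is in the spirit of the estimates of \cite{AAC} on singular sets of convex functions. The exponent $(d-1)/2$ also appears in Fu's theorem on the critical values of distance functions \cite{Fu}.

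Our counterexamples are inspired by the orthogonal circles and linked arcs with which Edelsbrunner and Pach \cite{EP} maximize Betti numbers. It was noted in \cite{EKK} that the holes created by $n$ points on orthogonal circles have persistence of order $n^{-2}$.

\medskip
\textbf{Outline.}
Section \ref{sec:crit} bounds the number of points of a PD by the size of a set of near-critical points of $d_\A$. Section \ref{sec:total} estimates that size and proves Theorem \ref{thm:main}. Section \ref{sec:manifolds} treats samplings of submanifolds, and Section \ref{sec:lower} gives the counterexamples. One construction and the proofs of the two corollaries are in the Appendix.

\medskip
\textbf{Notation.}
The degree $i$ is fixed, and we abbreviate $\OT_p(\A,\B)=\OT_p(\dgm_i(\A),\dgm_i(\B))$ and $\Pers_\alpha(\A)=\Pers_\alpha(\dgm_i(\A))$. Compact sets are nonempty, and $d_H$ is the Hausdorff distance. We write $\sigma_\A(x)$ for the set of nearest points of $x$ in $\A$, and $\cN(S,\rho)$ for the least number of closed balls of radius $\rho$ that cover $S$. The positive constants $c,C$ may change from line to line.

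\section{\v Cech persistence diagrams and near-critical points}\label{sec:crit}

For a proper continuous function $g:\R^d\to\R$ that is bounded below, let $\dgm_i(g)$ be the finite part of the PD of its sublevel sets. The Bottleneck Stability Theorem \cite{CdSGO} states that if two functions with q-tame sublevel modules differ by at most $\delta$, then some matching between their PDs moves no point by more than $\delta$. We use it in the following form.

\begin{lemma}\label{lem:trunc}
Let $g_1,g_2$ be as above, and assume that $|\min(g_1,t)-\min(g_2,t)|\le\delta$ on $\R^d$ for some $t\in\R$. Then
\[
\#\{u\in\dgm_i(g_1):u_2\le t,\ u_2-u_1>2\delta\}\le\#\{v\in\dgm_i(g_2):v_1<t\}.
\]
\end{lemma}
\begin{proof}
Truncation at $t$ preserves q-tameness. It deletes the points with $u_1\ge t$ and replaces the others by $(u_1,\min(u_2,t))$. The points counted on the left are unchanged, and they are too far from the diagonal to be matched to it.
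\end{proof}

It is convenient to measure lifetimes with $d_\A^2$. For $0<\eps\le r$, define
\begin{align*}
N_i(\A;r,\eps)&=\#\{u\in\dgm_i(\A):\ u_2\le r,\ u_2^2-u_1^2>\eps^2\},\\
\Crit_\eps(\A,r)&=\{x\in\R^d:\ d_\A(x)\le r,\ \dist(x,\conv\sigma_\A(x))\le\eps\}.
\end{align*}
The critical points of $d_\A$ are the points with $x\in\conv\sigma_\A(x)$, so we call the elements of $\Crit_\eps(\A,r)$ \emph{near-critical}. The next proposition says that lifetimes of order $\eps^2$ are controlled by near-critical points counted at the much coarser resolution $\eps$.

\begin{proposition}\label{prop:count}
There is $C=C(d)$ such that for every finite $\A\subset\R^d$ and all $0<\eps\le r$,
\[
N_i(\A;r,\eps)\le C\,\cN(\Crit_\eps(\A,2r),\eps).
\]
\end{proposition}

We first replace $d_\A^2$ by a $C^{1,1}$ function with the same PD.

\begin{lemma}\label{lem:reg}
Let $\A$ be finite and let $g(w)=\max_{x}\,(d_\A(x)^2-2|x-w|^2)$. Then $g\ge d_\A^2$, the gradient $\nabla g$ is $12$-Lipschitz, and $\dgm_i(g)=\dgm_i(d_\A^2)$. Moreover, every $w$ can be written as $w=(x+y)/2$ with $y\in\conv\sigma_\A(x)$ and
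\begin{equation}\label{eq:grad}
\nabla g(w)=2(x-y),\qquad g(w)=d_\A(x)^2-\tfrac12|x-y|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Taking $x=w$ gives $g\ge d_\A^2$. The function
\[
h(x)=2|x|^2-d_\A(x)^2=|x|^2+\max_{a\in\A}\,(2\dotp{x,a}-|a|^2)
\]
is $2$-strongly convex, with $\partial h(x)=2x+2\conv\sigma_\A(x)$. Its Legendre transform $h^*$ thus has a $\frac12$-Lipschitz gradient, and $g(w)=h^*(4w)-2|w|^2$. This gives the Lipschitz bound. The maximum defining $g(w)$ is attained at $x=\nabla h^*(4w)$. Since $4w\in\partial h(x)$, the point $y=2w-x$ lies in $\conv\sigma_\A(x)$, and \eqref{eq:grad} follows.

To compare the diagrams, consider
\[
H(x,w)=g(w)+2|x-w|^2=h^*(4w)-4\dotp{x,w}+2|x|^2 .
\]
It is convex in each variable separately. We have $\inf_xH=g(w)$, and $\inf_wH=2|x|^2-h^{**}(x)=d_\A(x)^2$. The open set $\{H<t\}$ therefore projects onto $\{g<t\}$ and onto $\{d_\A^2<t\}$, with convex fibers in both cases. Such a projection is a homotopy equivalence: locally constant sections can be glued by a partition of unity, and the fibers retract linearly onto the resulting section. The projections commute with inclusions as $t$ grows. Finally, strict and non-strict sublevel sets are $\delta$-interleaved for every $\delta>0$, so they have the same PD.
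\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Consider the cubical grid of step $\delta=c\eps$, where $c=c(d)$ is small. Let $(\chi_j)$ be the partition of unity formed by the tensor-product B-splines of degree $4$ on this grid. Each $\chi_j$ is $C^3$, is polynomial on each cube, has a support of diameter at most $C\delta$, and satisfies $|\nabla\chi_j|\le C/\delta$. The supports have bounded overlap.

Let $T_j$ be the first-order Taylor polynomial of $g$ at a point of the support of $\chi_j$, and let $\tilde g=\sum_j\chi_jT_j$. On that support, $|T_j-g|\le C\delta^2$ and $|\nabla T_j-\nabla g|\le C\delta$. As $\tilde g-g=\sum_j\chi_j(T_j-g)$, we can choose $c$ so that
\[
|\tilde g-g|\le\eps^2/4,\qquad|\nabla\tilde g-\nabla g|\le\eps/2 .
\]
By Sard's theorem, $G=\tilde g-\dotp{v,\cdot}$ is a Morse function for almost every $v\in\R^d$. Since $g\ge d_\A^2$, the function $G$ is proper and bounded below, and the set $\{\min(g,G)\le2r^2\}$ stays in a fixed ball for $|v|\le1$. We take $v$ so small that $|G-g|\le\eps^2/2$ on this set and $|\nabla G-\nabla g|\le\eps$ everywhere.

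By Lemmas \ref{lem:trunc} and \ref{lem:reg} and Morse theory, $N_i(\A;r,\eps)$ is at most the number of critical points $w$ of $G$ with $G(w)<2r^2$. At such a point, $|\nabla g(w)|\le\eps$. In the notation of \eqref{eq:grad}, this gives $|x-y|\le\eps/2$ and $d_\A(x)^2\le4r^2$. Hence $w$ is within $\eps/4$ of $x\in\Crit_\eps(\A,2r)$, and all these critical points lie in at most $C\,\cN(\Crit_\eps(\A,2r),\eps)$ closed cubes of the grid. On each cube, $G$ is a polynomial of degree at most $4d+1$. By B\'ezout's theorem it has at most $(4d)^d$ non-degenerate critical points there.
\end{proof}

\section{\v Cech persistence diagrams for subsets of low-dimensional sets}\label{sec:total}

An \emph{$m$-patch} is the image of a closed ball of $\R^m$ by a bi-Lipschitz map $\Psi$ into $\R^d$ whose differential is Lipschitz. We consider a compact set $\X\subset\R^d$ that satisfies one of two assumptions, each with its own exponent $\kappa$.
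\begin{itemize}
\item[(A)] There are real numbers $m,K>0$ such that $\cN(\X,\rho)\le K\rho^{-m}$ for $0<\rho\le1$. In this case $\kappa=\max\{m,d-1\}$.
\item[(B)] The set $\X$ is contained in a finite union of $m$-patches, with $1\le m<d$. In this case $\kappa$ is given by \eqref{eq:kappa}.
\end{itemize}
In both cases $p^*=\max\{m,\kappa/2\}$; under (A) this equals $\max\{m,(d-1)/2\}$. Compact submanifolds with positive reach are of class $C^{1,1}$ \cite{Lyt}, so they satisfy (B). So do immersed compact $C^2$ manifolds, with or without boundary, and finite geometric simplicial complexes.

\begin{thm}\label{thm:main}
Assume (A) or (B). The following holds for all compact $\A,\B\subset\X$ and all $r>0$, with constants that do not depend on $\A$, $\B$ or $r$.
\begin{enumerate}
\item If $p>\kappa/2$, then
\[
\sum_{u\in\dgm_i(\A),\ r/2<u_2\le r}\pers(u)^p\le Cr^{p-m}.
\]
\item If $p>p^*$, the same bound holds for the sum over all $u$ with $u_2\le r$. In particular, $\Pers_p(\A)\le C$.
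\item If $p\ge1$ and $p^*<s<p$, then $\OT_p^p(\A,\B)\le C\,d_H(\A,\B)^{p-s}$.
\end{enumerate}
Under (A), the constants depend on $\X$ only through $m$, $K$ and an upper bound on $\diam\X$.
\end{thm}

In particular, consider i.i.d.\ samples from \emph{any} law whose support $\mathsf S$ lies in $\X$. Their Hausdorff distance to $\mathsf S$ is bounded and tends to $0$ almost surely. For $p>p^*$, their PDs therefore converge to $\dgm_i(\mathsf S)$ for $\OT_p$, almost surely and in $p$-th mean. Assumption (A) also tolerates noise. If $\X$ consists of a compact $m$-dimensional submanifold and of $n$ arbitrary points within $n^{-1/m}$ of it, then (A) holds with $K$ independent of $n$.

The proof splits the near-critical points $x$ according to their distance $\rho$ to the simplices spanned by at most $q$ of their nearest points. At resolution $\rho$, the point $x$ is determined by $q$ points of $\X$, which leaves $qm$ degrees of freedom. Below that resolution, $x$ is confined to a stratum of the medial axis of dimension $d-q$. Optimizing over $q$ gives the second term in \eqref{eq:kappa}.

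In the next three lemmas, $\A\subset\X$ is finite and $0<r\le R$, where $R\ge8\diam\X$ is fixed. A \emph{contact pair} is a pair $(x,a)$ with $a\in\sigma_\A(x)$ and $d_\A(x)\le r$.

\begin{lemma}\label{lem:classes}
Assume (B) and let $0<\rho\le2r$. The contact pairs can be partitioned into at most $C\rho^{-m}$ classes with the following properties.
\begin{enumerate}
\item If $(x,a)$ and $(x',a')$ are in the same class, then $|a-a'|\le C\rho$ and $|x-a'|^2\le d_\A(x)^2+C\rho^2$.
\item For every ball of radius $\Lambda r$, at most $C(\Lambda)(r/\rho)^m$ classes contain a pair $(x,a)$ with $a$ in that ball.
\end{enumerate}
\end{lemma}
\begin{proof}
Assign to each $a\in\A$ a patch $\Psi$ that contains it, and write $a=\Psi(u)$. For a contact pair $(x,a)$, let $\xi=2D\Psi(u)^\top(x-a)$, so that $|\xi|\le Cr$. Let $(x',a')$ be another pair with the same patch. Taylor's formula gives
\[
0\le I:=|x-a'|^2-|x-a|^2=|a-a'|^2-2\dotp{x-a,a'-a}\le\dotp{\xi,u-u'}+L|u-u'|^2,
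\]
where $L>0$ depends only on the patches and on $R$. Exchanging the two pairs gives a similar inequality for a quantity $I'\ge0$. Set $\theta=u+\xi/(4L)\in\R^m$. Adding the two inequalities, we find
\[
0\le I+I'\le4L\dotp{\theta-\theta',u-u'}-2L|u-u'|^2 .
\]
Hence $|u-u'|\le2|\theta-\theta'|$ and $I\le8L|\theta-\theta'|^2$.

We put two pairs in the same class if they have the same patch and their parameters $\theta$ lie in the same cube of a grid of step $\rho$. The first property follows. The parameters $\theta$ stay in a bounded set. When $a$ is restricted to a ball of radius $\Lambda r$, they stay in a set of diameter $C(\Lambda)r$ for each patch. This gives the two counts.
\end{proof}

For $1\le q\le d$, let $Z_q(\rho)$ be the set of points $x$ with $d_\A(x)\le r$ that lie within $\rho$ of the convex hull of at most $q$ points of $\sigma_\A(x)$.

\begin{lemma}\label{lem:thin}
Assume (B), or assume (A) and $q=1$. For $0<\rho\le2r$,
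\[
\cN(Z_q(\rho),\rho)\le Cr^{-m}(r/\rho)^{qm}.
\]
\end{lemma}
\begin{proof}
The set $Z_1(\rho)$ lies within $\rho$ of $\X$, which settles case (A).

Assume (B). For $x\in Z_q(\rho)$, choose $a_1,\dots,a_q\in\sigma_\A(x)$, possibly with repetitions, whose convex hull is within $\rho$ of $x$. Label $x$ by the classes of the pairs $(x,a_1),\dots,(x,a_q)$. There are at most $C\rho^{-m}$ choices for the first class. It confines all the $a_j$ to a ball of radius $Cr$, which leaves $C(r/\rho)^m$ choices for each of the other classes. So there are at most $Cr^{-m}(r/\rho)^{qm}$ labels.

It remains to show that two points $x,x'$ with the same label satisfy $|x-x'|\le C\rho$. We may assume $d_\A(x)\le d_\A(x')$. Let $y'=\sum_j\lambda_ja_j'$ be a convex combination with $|x'-y'|\le\rho$. By Lemma \ref{lem:classes},
\[
|x-y'|^2-|x'-y'|^2=\sum_j\lambda_j\big(|x-a_j'|^2-|x'-a_j'|^2\big)\le d_\A(x)^2+C\rho^2-d_\A(x')^2\le C\rho^2 .
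\]
Hence $|x-y'|\le C\rho$, and $|x-x'|\le C\rho$.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $\rho\ge2\eps$ and let $B$ be a ball of radius $2\rho$. Then
\[
\cN\big(B\cap\Crit_\eps(\A,r)\setminus Z_q(\rho),\ \eps\big)\le C(d)\,(\rho/\eps)^{d-q}.
\]
\end{lemma}
\begin{proof}
Let $x$ belong to this set. We claim that $\conv\sigma_\A(x)$ contains a $q$-dimensional disc $D_x$ of radius $\rho/(2d)$ whose center is within $\rho$ of $x$.

Pick $y\in\conv\sigma_\A(x)$ with $|x-y|\le\eps$. By Carath\'eodory's theorem, $y$ lies in a non-degenerate simplex with vertices in $\sigma_\A(x)$. As $x\notin Z_q(\rho)$, every face with at most $q$ vertices is at distance more than $\rho/2$ from $y$. As long as the current point is at distance less than $\rho/(2d)$ from the relative boundary of the current simplex, move it to a nearest boundary point, and replace the simplex by a facet containing that point. There are at most $d$ moves, of total length less than $\rho/2$, so no face with at most $q$ vertices is reached. The process thus stops in a face of dimension at least $q$, at distance at least $\rho/(2d)$ from its relative boundary. This proves the claim.

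For $a\in\sigma_\A(x)$ and $a'\in\sigma_\A(x')$, adding $|x-a|^2\le|x-a'|^2$ and $|x'-a'|^2\le|x'-a|^2$ gives $\dotp{x-x',a-a'}\ge0$. This inequality extends to the convex hulls. Therefore
\[
|(x+y)-(x'+y')|\ge|x-x'|\qquad\text{for all }y\in D_x,\ y'\in D_{x'} .
\]
Let $x$ range over a maximal $\eps$-separated subset of the set in the statement. The open $\eps/2$-neighborhoods of the discs $x+D_x$ are then disjoint. Each has volume at least $c\rho^q\eps^{d-q}$, and all of them lie in one ball of radius $C\rho$. So there are at most $C(\rho/\eps)^{d-q}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The main step is to show that for finite $\A$ and $0<\eps\le r\le R/2$,
\begin{equation}\label{eq:count}
N_i(\A;r,\eps)\le Cr^{-m}(r/\eps)^{\kappa}\log(2r/\eps).
\end{equation}

\emph{Step 1: the bound in terms of $d$.} Let $q$ be as in Lemma \ref{lem:thin} and let $\eps\le r\le R$. For $\rho\ge r$, the set $Z_q(\rho)$ is all of $\{d_\A\le r\}$. So $\Crit_\eps(\A,r)$ is covered by $Z_q(2\eps)$ and by the sets $Z_q(2\rho)\setminus Z_q(\rho)$, where $\rho=2^j\eps<r$ and $j\ge1$. Lemmas \ref{lem:thin} and \ref{lem:thick} give
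\[
\cN(\Crit_\eps(\A,r),\eps)\le C\sum_{\rho=2^j\eps\le r,\ j\ge0}r^{-m}\Big(\frac r\rho\Big)^{qm}\Big(\frac\rho\eps\Big)^{d-q}
\le Cr^{-m}\Big(\frac r\eps\Big)^{\max\{qm,\,d-q\}}\log\frac{2r}\eps .
\]
By Proposition \ref{prop:count}, inequality \eqref{eq:count} holds with $\max\{qm,d-q\}$ in place of $\kappa$. Under (A), we take $q=1$ and are done. Under (B), write $d+1=q(m+1)+k$ with $0\le k\le m$. Then $1\le q\le d$ and
\[
\max\{qm,d-q\}=qm+\max\{k-1,0\}=\lfloor m(d+1)/(m+1)\rfloor .
\]

\emph{Step 2: the bound in terms of $i$, under (B).} Apply Lemma \ref{lem:classes} with $2r$ in place of $r$, and with $\rho=c\eps$. Pick one pair $(x,a)$ in each class, and let $\A'$ be the set of the resulting points $a$. For $c$ small, $d_\A^2\le d_{\A'}^2\le d_\A^2+\eps^2/2$ on $\{d_\A\le2r\}$. By Lemma \ref{lem:trunc} with $t=4r^2$, the number $N_i(\A;r,\eps)$ is at most the number of points of $\dgm_i(\A')$ born before $2r$. Each of these is created by a distinct $i$-simplex of the \v Cech complex of $\A'$, of diameter at most $4r$. There are at most $C\eps^{-m}(r/\eps)^{im}=Cr^{-m}(r/\eps)^{(i+1)m}$ such simplices. This completes the proof of \eqref{eq:count}.

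\emph{Step 3: conclusion.} Let $\A$ be compact. By stability, any finite family of points counted by $N_i(\A;r,\eps)$ is matched to points counted by $N_i(\A';2r,\eps)$, for a dense enough finite subset $\A'\subset\A$. So \eqref{eq:count} extends to compact sets when $r\le R/4$. This range suffices, because death times are at most $\diam\X$.

If $r/2<u_2\le r$ and $\pers(u)>t$, then $u_2^2-u_1^2>tr$. The sum in the first statement is therefore at most
\[
\int_0^rpt^{p-1}N_i(\A;r,\sqrt{tr})\,dt\le Cr^{-m}\int_0^rt^{p-1}(r/t)^{\kappa/2}\log(2r/t)\,dt\le Cr^{p-m}.
\]
Summing over the scales $2^{-j}r$ gives the second statement.

For the third, we follow \cite{CEHM}. Take a matching that moves no point by more than $\delta=d_H(\A,\B)$. Whenever it is cheaper to do so, send both points of a pair $(u,v)$ to the diagonal instead. For any $0<s\le p$, the pair then contributes at most
\begin{equation}\label{eq:interp}
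\min\{\delta^p,\ \pers(u)^p+\pers(v)^p\}\le\delta^{p-s}\big(\pers(u)^s+\pers(v)^s\big).
\end{equation}
We conclude by summing over the pairs and applying the second statement with exponent $s$.
\end{proof}

The \emph{persistent homology dimension} $\dim^i_{\rm PH}\X$ of a bounded set $\X$ is the infimum of the exponents $\alpha$ for which $\Pers_\alpha(\A)$ is bounded over all finite $\A\subset\X$ \cite{Sch}. Write $\dim_{\rm box}$ for the upper box dimension. The second assertion below is Schweinhart's conjecture.

\begin{cor}\label{cor:dimension}
For every bounded $\X\subset\R^d$ and every $0\le i<d$,
\[
\dim^i_{\rm PH}\X\le\max\{\dim_{\rm box}\X,\ (d-1)/2\}.
\]
Moreover, there is $m_0=m_0(d)<d$ such that $\dim^i_{\rm PH}\X=\dim_{\rm box}\X$ whenever $\dim_{\rm box}\X>m_0$.
\end{cor}

The proof is in Appendix \ref{app:cor}.

\section{Samplings of non-generic submanifolds}\label{sec:manifolds}

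Let $\M\subset\R^d$ be a compact submanifold without boundary, of dimension $1\le m<d$ and with reach $\tau>0$. The exponents $\kappa$ and $p^*$ are those of \eqref{eq:kappa}.

We recall the Improved Bottleneck Stability Theorem of \cite{ACD}, together with the matching constructed in its proof. Every $v\in\dgm_i(\M)$ satisfies $v_2\ge\tau$. If $\A\subset\M$ is compact and $d_H(\A,\M)\le\eps<\tau/4$, then $\dgm_i(\A)$ is the disjoint union of three regions. Region (1), denoted by $\dgm_i^{(1)}(\A)$, consists of the points with $u_2\le\eps+\eps^2/\tau$. The other points satisfy $u_2\ge\tau-\eps^2/\tau$. Furthermore, there is a matching between $\dgm_i(\A)$ and $\dgm_i(\M)$ that
\begin{itemize}
\item sends Region (1) to the diagonal;
\item pairs Region (2) bijectively with the finitely many points $(0,v_2)$ of $\dgm_i(\M)$, moving each point by at most $\eps$;
\item moves every remaining point of either diagram by at most $C(\M)\eps^2$.
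\end{itemize}
In \cite{ACD}, genericity serves to bound the cardinality of Region (3). Theorem \ref{thm:main} bounds its total persistence instead, and this is enough.

\begin{thm}\label{thm:manifold}
Let $\A\subset\M$ be compact, with $d_H(\A,\M)\le\eps<\tau/4$. Let $p\ge1$, $\alpha>0$ and $s>\kappa/2$. With constants that do not depend on $\A$ or $\eps$:
\begin{enumerate}
\item If $p>s$, then
\[
0\le\OT_p^p(\A,\M)-\Pers_p(\dgm_i^{(1)}(\A))\le C\big(\eps^p+\eps^{2(p-s)}\big).
\]
The lower bound holds for all $p\ge1$.
\item If $p>\max\{m,s\}$, then $\OT_p^p(\A,\M)\le C(\eps^{p-m}+\eps^{2(p-s)})$.
\item If $\alpha>s$, then $\Pers_\alpha(\M)<\infty$ and
\[
\big|\Pers_\alpha(\A)-\Pers_\alpha(\M)-\Pers_\alpha(\dgm_i^{(1)}(\A))\big|\le C\eps^{\min\{1,\,2(\alpha-s)\}}.
\]
\end{enumerate}
In particular, if $i\le1$ or $d\le2m+2$, then $\OT_p^p(\A,\M)\le C\eps^{p-m}$ for all $p>m$.
\end{thm}

In the last statement, the restriction $\eps<\tau/4$ is immaterial, since $\OT_p(\A,\M)$ is bounded by Theorem \ref{thm:main}.

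\begin{proof}
The points of $\dgm_i(\M)$, and those of Regions (2) and (3), die between $\tau/2$ and $\diam\M$. This range meets finitely many dyadic scales. By the first part of Theorem \ref{thm:main}, these points have bounded total $\beta$-persistence for every $\beta>\kappa/2$.

1. A point $u$ of Region (1) has $u_2\le5\tau/16$, so it is closer to the diagonal than to any point of $\dgm_i(\M)$. It thus costs at least $\pers(u)^p$ in every matching, which gives the lower bound. For the upper bound, use the matching recalled above. Region (2) costs at most $C\eps^p$. Applying \eqref{eq:interp} with $\delta=C\eps^2$ to the remaining pairs bounds their cost by $C\eps^{2(p-s)}$.

2. The second part of Theorem \ref{thm:main}, with $r=2\eps$, gives $\Pers_p(\dgm_i^{(1)}(\A))\le C\eps^{p-m}$.

3. The finitely many pairs from Region (2) have persistence at least $\tau/4$, so they contribute $O(\eps)$ to the difference. For the other pairs, let $\theta=\min\{1,\alpha-s\}$ and use
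\[
x^\alpha-y^\alpha\le\max\{1,\alpha\}\,x^{\alpha-\theta}(x-y)^\theta\qquad(0\le y\le x).
\]
Since $\alpha-\theta\ge s>\kappa/2$, these pairs contribute $O(\eps^{2\theta})$.

Finally, if $i\le1$ or $d\le2m+2$, then $\kappa\le2m$ and we can take $s=(p+m)/2$ in the second statement.
\end{proof}

Now let $\A_n$ be an i.i.d.\ sample of size $n$ from a density $f$ on $\M$ that is bounded away from $0$ and $\infty$. Take $\eps=\eps_n=d_H(\A_n,\M)$ to define Region (1). The law of large numbers of \cite{ACD}, which does not assume genericity, states that for all $\alpha>0$,
\begin{equation}\label{eq:lln}
n^{\alpha/m-1}\,\Pers_\alpha(\dgm_i^{(1)}(\A_n))\xrightarrow{L^1}c_\alpha:=\Pers_\alpha(\mu_{\infty,i,m})\int_\M f^{1-\alpha/m}.
\end{equation}
Here $\mu_{\infty,i,m}$ is the limit of the rescaled PDs of uniform samples of $[0,1]^m$. The constant $c_\alpha$ is finite, and it is positive exactly when $i<m$.

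\begin{cor}\label{cor:random}
Let $p\ge1$ and $\alpha>0$.
\begin{enumerate}
\item If $p>p^*$, then $\E[\OT_p^p(\A_n,\M)]\to0$.
\item If $p>\max\{\kappa/2,\kappa-m\}$, then $n^{p/m-1}\OT_p^p(\A_n,\M)\to c_p$ in $L^1$.
\item For all $p\ge1$, $\liminf_n n^{p/m-1}\E[\OT_p^p(\A_n,\M)]\ge c_p$.
\item If $\kappa/2<s<\alpha$, then
\[
\Pers_\alpha(\A_n)=\Pers_\alpha(\M)+\big(c_\alpha+o_{L^1}(1)\big)n^{1-\alpha/m}+O_{L^1}\Big(\Big(\frac{\log n}n\Big)^{\min\{1,\,2(\alpha-s)\}/m}\Big).
\]
\end{enumerate}
\end{cor}

The proof is in Appendix \ref{app:cor}. Suppose that $i\le1$ or $d\le2m+2$. Then the second statement covers every $p>m$, and for $i<m$ convergence holds if and only if $p>m$, on every submanifold with positive reach. If $d\le2m$, then $\kappa<2m$, so the second statement also gives the limit at the critical exponent $p=m$.

\section{Submanifolds on which convergence fails}\label{sec:lower}

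We now show that the dependence on $i$ and $d$ is real, even for smooth submanifolds and random samples. As before, $\A_n$ is an i.i.d.\ sample from any density bounded away from $0$ and $\infty$.

\begin{thm}\label{thm:sharp}
In each of the following cases, there is a compact $C^\infty$ submanifold $\M\subset\R^d$ of dimension $m$, without boundary, such that
\[
\liminf_n\E[\OT_p^p(\A_n,\M)]>0\quad(1\le p\le\nu/2),\qquad
\E[\OT_p^p(\A_n,\M)]\to\infty\quad(1\le p<\nu/2).
\]
\begin{enumerate}
\item $\nu=qm$, where $q\ge2$, $d\ge q(m+1)$ and $q-1\le i\le q(m+1)-2$. Here $\M$ is a union of $q$ unit $m$-spheres centered at the origin, in pairwise orthogonal subspaces.
\item $\nu=2m+1/3$, where $d\ge2m+3$ and $2\le i<d$.
\end{enumerate}
Consequently, $\E[\OT_p^p(\A_n,\M)]\to0$ holds for all $p>m$ and all compact submanifolds with positive reach if and only if $i\le1$ or $d\le2m+2$.
\end{thm}

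Taking $q=i+1$ shows that $p^*=(i+1)m/2$ is optimal when $i\ge1$ and $d\ge(i+1)(m+1)$. For $i=0$, optimality follows from Corollary \ref{cor:random}. Taking $q=\min\{i+1,d/(m+1)\}$ shows that $p^*$ is also optimal when $m+1$ divides $d$ and $1\le i\le d-2$, provided $q\ge2$.

Both examples have a very degenerate critical point, in the following sense. We write $\pi_a$ for the orthogonal projection onto $T_a\M$.

\begin{definition}\label{def:order}
Let $\M$ be a smooth compact submanifold and let $z_0\notin\M$. Assume that $\sigma_\M(z_0)=\{a_1^0,\dots,a_q^0\}$ is the vertex set of a non-degenerate simplex that contains $z_0$ in its relative interior. Assume also that the Hessian $2Q_j$ of $|\cdot-z_0|^2$ on $\M$ at each $a_j^0$ is positive definite.

A tuple $\mathbf a\in\M^q$ close to $\mathbf a^0$, with circumcenter $z$ in its affine hull, is \emph{$\delta$-critical} if $|\pi_{a_j}(z-a_j)|\le\delta$ for all $j$. We say that $z_0$ has \emph{order at least $\nu$} if for every neighborhood $U$ of $\mathbf a^0$ there is $c>0$ such that, for all small $\delta$, $U$ contains at least $c\delta^{-\nu}$ tuples that are $\delta$-critical and at mutual distance at least $\delta$.

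We let $V$ be the direction space of the simplex, $T_j=T_{a_j^0}\M$, and $W=V+T_1+\dots+T_q$.
\end{definition}

\begin{proposition}\label{prop:lower}
If $z_0$ has order at least $\nu$ and $q-1\le i<\dim W$, then there is $c>0$ such that for large $n$,
\[
\E\big[\#\{u\in\dgm_i(\A_n):\pers(u)>cn^{-2/m}\}\big]\ge cn^{\nu/m}.
\]
\end{proposition}

\begin{proof}
We show that near each almost critical tuple, with probability bounded below, the sample contains a simplex that kills a class of persistence at least $cn^{-2/m}$.

Let $\rad(\Sigma)$ be the radius of the smallest ball containing a finite set $\Sigma$. This is the time at which $\Sigma$ enters the \v Cech filtration. For a probability measure $\mu$ with barycenter $\bar\mu$ and any point $x$, we have the standard identities
\begin{equation}\label{eq:var}
\Var(\mu)=\int|b-x|^2\,d\mu(b)-|\bar\mu-x|^2,\qquad
\rad(\Sigma)^2=\max_{\mu\text{ on }\Sigma}\Var(\mu).
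\end{equation}

\emph{Step 1: the simplex.} Choose subspaces $E_j\subset T_j$ such that the sum $V\oplus E_1\oplus\dots\oplus E_q$ is direct and has dimension $i+1$. At least one $E_j$ is nonzero. If $E_j\ne0$, let $S_j$ be the vertex set of a regular simplex of full dimension inscribed in the unit sphere of $(E_j,Q_j)$, and let $\omega_j=1$. Otherwise let $S_j=\{0\}$ and $\omega_j=0$. The sets $S_j$ have $i+2$ points in total.

Let $\Psi_j$ be a local parametrization of $\M$ by $T_j$, with $\Psi_j(0)=a_j^0$ and $D\Psi_j(0)=\mathrm{id}$. Let $\eps=n^{-1/m}$ and let $\eta>0$ be small. Consider an $\eta\eps$-critical tuple $a_j=\Psi_j(u_j)$ with $|u_j|\le\eta$. Let $\rho$ be its circumradius and $z=\sum_j\lambda_ja_j$ its circumcenter, so that $\lambda_j\ge c$. Choose any points
\begin{equation}\label{eq:balls}
b_{j,y}\in\M\cap B(\Psi_j(u_j+\eps y),\eta\eps)\qquad(1\le j\le q,\ y\in S_j),
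\end{equation}
and let $\Sigma$ be the set of these $i+2$ points. The points with a given $j$ form a \emph{cluster}.

In Steps 1 to 3, constants do not depend on $\eta$ or $\eps$, and $o(\cdot)$ refers to the limit $(\eta,\eps)\to0$, uniformly in all other choices. Write $\Delta(b)=\min_j|b-a_j|$. At $a_j$, the function $|\cdot-z|^2$ on $\M$ has gradient $O(\eta\eps)$ and Hessian $2Q_j+o(1)$. Taylor's formula gives
\begin{gather}
b_{j,y}=a_j+\eps y+o(\eps),\qquad|b_{j,y}-z|^2=\rho^2+\omega_j\eps^2+o(\eps^2),\label{eq:taylor}\\
|b-z|^2\ge\rho^2-\eps^2+c_0\Delta(b)^2\qquad\text{for all }b\in\M,\label{eq:empty}
\end{gather}
for some $c_0>0$. Away from the points $a_j^0$, inequality \eqref{eq:empty} follows from compactness, since $z_0$ has no other nearest point.

\emph{Step 2: every facet $\Sigma'$ of $\Sigma$ satisfies $\rad(\Sigma')^2\le\rad(\Sigma)^2-c\eps^2$.} There is a bounded vector $v$, parallel to the affine hull of $\mathbf a$, such that $2\dotp{v,a_j}-\omega_j$ does not depend on $j$. Let $x=z+\eps^2v$. By \eqref{eq:taylor}, there is a number $\rho_1$ such that $|b-x|^2=\rho_1^2+o(\eps^2)$ for all $b\in\Sigma$. By \eqref{eq:var}, every nonempty $\Sigma'\subset\Sigma$ then satisfies
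\[
\rad(\Sigma')^2=\rho_1^2-\dist(x,\conv\Sigma')^2+o(\eps^2).
\]
Each $S_j$ has barycenter $0$, so $\dist(x,\conv\Sigma)=o(\eps)$.

Now let $\Sigma'$ be a facet. A point of $\conv\Sigma'$ has the form $\sum_j\lambda_j'(a_j+\eps y_j)+o(\eps)$, with $y_j\in\conv S_j$. Suppose that it is within $\eps$ of $x$. Then $\lambda_j'=\lambda_j+O(\eps)\ge c$ for all $j$, so $\Sigma'$ meets every cluster. The omitted vertex thus belongs to a cluster $l$ with $E_l\ne0$, and $y_l$ lies on a facet of $\conv S_l$. Hence $|y_l|\ge c$. Because the sum $V\oplus\bigoplus_jE_j$ is direct, the point is at distance at least $c\eps$ from the affine hull of $\mathbf a$, which contains $x$. Therefore $\dist(x,\conv\Sigma')\ge c\eps$, and the claim follows.

\emph{Step 3: some facet has no other early coface.} Fix a facet $\Sigma'$ that meets every cluster, and pick $b_j\in\Sigma'$ in cluster $j$. Let $b\in\M$, with $\Delta(b)=|b-a_l|$. Fix a constant $t>0$ with $t\le c_0/4$ and $t\le\min_j\lambda_j$, and let
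\[
\mu=\sum_j\lambda_j\delta_{b_j}+t(\delta_b-\delta_{b_l}).
\]
Then $|\bar\mu-z|\le C\eps+t\Delta(b)$. By \eqref{eq:var} and \eqref{eq:empty},
\[
\rad(\Sigma'\cup\{b\})^2\ge\Var(\mu)\ge\rho^2+\tfrac12tc_0\Delta(b)^2-C\eps^2 .
\]
On the other hand, $\rad(\Sigma)^2\le\rho^2+2\eps^2$ by \eqref{eq:taylor}. So for a large constant $L$, we have $\rad(\Sigma'\cup\{b\})>\rad(\Sigma)$ whenever $\Delta(b)\ge L\eps$.

\emph{Step 4: counting.} Fix $\eta$ small and $L$ large, and let $n$ be large. Consider the event that $\A_n$ has exactly one point in each of the balls \eqref{eq:balls}, and no other point in $\{\Delta<L\eps\}$. These balls are disjoint, lie in $\{\Delta<L\eps\}$, and have probability at least $c/n$ each. The set $\{\Delta<L\eps\}$ has probability at most $C/n$. The event therefore has probability at least
\[
n(n-1)\cdots(n-i-1)\,(c/n)^{i+2}\,(1-C/n)^n\ge c .
\]
On this event, order the simplices of the \v Cech filtration compatibly with their radii and with inclusion. By Step 3, $\Sigma$ is the first $(i+1)$-simplex that contains $\Sigma'$. So the cycle $\partial\Sigma$ is not a boundary before $\Sigma$ enters, and $\Sigma$ is the death simplex of a point of $\dgm_i(\A_n)$. This point is born no later than the last facet of $\Sigma$. By Step 2, its persistence is at least $c\eps^2$.

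Finally, use Definition \ref{def:order} with $\delta=\eta\eps$. It provides at least $c\eps^{-\nu}$ separated tuples, and a given simplex $\Sigma$ arises from a bounded number of them. Distinct death simplices give distinct points of the PD, so the result follows by linearity of expectation.
\end{proof}

The second example is provided by the next lemma, which is proved in Appendix \ref{app:example}.

\begin{lemma}\label{lem:example}
For all $m\ge1$ and $k\ge0$, there is a compact smooth $m$-dimensional submanifold of $\R^{2m+3+k}$, without boundary, and a point $z_0$ of order at least $2m+1/3$, with $q=k+3$ and $\dim W=2m+3+k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In the first case, pick $a_j^0$ on the $j$-th sphere and let $z_0=\frac1q\sum_ja_j^0$. For $b$ on that sphere,
\[
|b-z_0|^2=1-\tfrac1q+\tfrac1q|b-a_j^0|^2,
\]
so the assumptions of Definition \ref{def:order} hold. A tuple with one point $a_j$ on each sphere has circumcenter $\frac1q\sum_ja_j$, and is $0$-critical. Thus $z_0$ has order at least $qm$, and $\dim W=q(m+1)-1$.

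In the second case, use Lemma \ref{lem:example} with $k=\max\{0,i-2m-2\}$. Then $k+2\le i<2m+3+k\le d$.

Proposition \ref{prop:lower} applies in both cases. If $\Pers_p(\M)=\infty$, then $\OT_p(\A_n,\M)=\infty$ because $\dgm_i(\A_n)$ is finite, and there is nothing to prove. Otherwise, let $N(\A,t)$ be the number of points of $\dgm_i(\A)$ with persistence greater than $t$, so that $t^pN(\M,t/2)\to0$ as $t\to0$. In any matching, a point of persistence greater than $t$ is either paired with a point of persistence greater than $t/2$, or moved by at least $t/2$. Taking $t=cn^{-2/m}$, we get
\[
\E[\OT_p^p(\A_n,\M)]\ge(t/2)^p\big(\E[N(\A_n,t)]-N(\M,t/2)\big)\ge cn^{(\nu-2p)/m}-o(1).
\]
The final equivalence follows from the second case and Corollary \ref{cor:random}.
\end{proof}

Proposition \ref{prop:lower} and Theorem \ref{thm:main} also show that three orthogonal circles in $\R^6$ have $\dim^2_{\rm PH}=3/2$, while their box dimension is $1$. The lower bound can also be deduced from \cite{EP,EKK}. So the inequality $\dim^i_{\rm PH}\le\dim_{\rm box}$, whose validity in Euclidean space was left open in \cite{Sch}, requires an assumption such as the one in Corollary \ref{cor:dimension}.

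\section{Conclusion}

The exponent $m$ governs the Wasserstein convergence of \v Cech PDs on all submanifolds with positive reach precisely when $i\le1$ or $d\le2m+2$. Outside this range, degenerate critical points can create too many short-lived features at macroscopic scales, but convergence still holds for $p>p^*$.

We have not determined the optimal exponent in every case. When $i\ge2$ and $2m+3\le d<(i+1)(m+1)$, and apart from the cases listed after Theorem \ref{thm:sharp}, we only know that it lies between the values $\nu/2$ of that theorem and $p^*$. For $d=2m+3$, for instance, it lies in $[m+1/6,m+1/2]$. Our arguments rely on the convexity of $|x|^2-d_\A(x)^2$, and they do not apply to Vietoris--Rips filtrations.

\appendix

\section{Proof of Lemma \ref{lem:example}}\label{app:example}

We first build two arcs along which a circumradius is constant up to terms of order four. We then rotate them to obtain sheets of dimension $m$.

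\emph{Step 1: two arcs.} Let $Z=\R\times\R^k\times\R^3$, with coordinates $(s,v,x)$, and let $e_1,e_2,e_3$ be the standard basis of the last factor. Let $v_0,\dots,v_k$ be the vertices of a regular simplex of side $2$ centered at $0\in\R^k$, so that $|v_l|^2=2k/(k+1)$. Let $P_l=(s_0,v_l,0)$, where $s_0=(3-|v_l|^2)^{1/2}>0$. The points $P_0,\dots,P_k,e_3,-e_3$ are the $q=k+3$ vertices of a regular simplex.

For $a,b\in\R^3$ close to $e_3$ and $-e_3$, let $F(a,b)$ and $z(a,b)$ be the squared circumradius and the circumcenter of $(P_0,\dots,P_k,a,b)$. Let $\lambda_a,\lambda_b$ be the barycentric coordinates of $z(a,b)$ at $a$ and $b$. All barycentric coordinates are close to $1/q$. The function $F$ is smooth, and differentiating the maximum in \eqref{eq:var} gives
\begin{equation}\label{eq:gradF}
\nabla_aF=2\lambda_a(a-\lambda_aa-\lambda_bb),\qquad\nabla_bF=2\lambda_b(b-\lambda_aa-\lambda_bb).
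\end{equation}
The two brackets are the $\R^3$-components of $a-z(a,b)$ and $b-z(a,b)$. At $(e_3,-e_3)$, we get $\nabla_aF=-\nabla_bF=\frac2qe_3$ and $\partial_{b_1}\partial_{a_1}F=-2/q^2$.

Let $\theta>0$ be small. Set $a_0=e_3+\theta e_1$, $b_0=-e_3+\theta e_1$, $F_0=F(a_0,b_0)$ and $z_0=z(a_0,b_0)$. The implicit function theorem gives an arc
\[
a(\alpha)=a_0+\alpha e_1+\phi(\alpha)e_3,\qquad\phi(0)=0,\qquad F(a(\alpha),b_0)=F_0 .
\]
Its tangent vector $a'=a'(0)$ tends to $e_1$ as $\theta\to0$. Next, consider the two equations in $b$
\[
F(a_0,b)=F_0,\qquad\dotp{\nabla_aF(a_0,b),a'}=0 .
\]
They hold at $b_0$. For $\theta=0$, their Jacobian with respect to $(b_1,b_3)$ has rows $(0,-2/q)$ and $(-2/q^2,*)$, so it is invertible for small $\theta$. The solutions thus form an arc
\[
b(\beta)=b_0+\beta e_2+\psi_1(\beta)e_1+\psi_3(\beta)e_3,\qquad\psi_1(0)=\psi_3(0)=0 .
\]
The reflection $x_2\mapsto-x_2$ preserves $F$ and fixes the first arc. Hence $\psi_1$ and $\psi_3$ are even, $b'(0)=e_2$, and $h(\alpha,\beta)=F(a(\alpha),b(\beta))-F_0$ is even in $\beta$. Altogether,
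\[
h(\alpha,0)=\partial_\beta h(\alpha,0)=h(0,\beta)=\partial_\alpha h(0,\beta)=0 .
\]
The Taylor expansion of $h$ therefore has no term of degree less than four, and $|\nabla h|\le C(|\alpha|+|\beta|)^3$. With $z=z(a(\alpha),b(\beta))$, equation \eqref{eq:gradF} gives
\begin{equation}\label{eq:cubic}
|\dotp{a(\alpha)-z,a'(\alpha)}|+|\dotp{b(\beta)-z,b'(\beta)}|\le C(|\alpha|+|\beta|)^3 .
\end{equation}

Let $V$ be the direction space of $(P_0,\dots,P_k,a_0,b_0)$. We have $V\oplus\R a'\oplus\R e_2=Z$ for $\theta=0$, hence for small $\theta$. Apply the first identity of \eqref{eq:var}, with $x=z_0$, to the barycentric weights of $z_\alpha=z(a(\alpha),b_0)$. Their variance is $F_0$, and all the vertices other than $a(\alpha)$ are at squared distance $F_0$ from $z_0$. We obtain
\[
\lambda_a\big(|a(\alpha)-z_0|^2-F_0\big)=|z_\alpha-z_0|^2\ge\lambda_a^2\dist(a(\alpha)-a_0,V)^2 .
\]
The same argument applies to the second arc. For small $\alpha$ and $\beta$, it follows that
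\begin{equation}\label{eq:nonosc}
|a(\alpha)-z_0|^2\ge F_0+c\alpha^2,\qquad|b(\beta)-z_0|^2\ge F_0+c\beta^2 .
\end{equation}

\emph{Step 2: rotation.} For $\omega\in S^m$ and $\omega'\in S^{m-1}$, define the linear isometric embedding
\[
\iota_{\omega,\omega'}:Z\to\R^{m+1}\times\R^k\times\R^m\times\R^2,\qquad(s,v,x)\mapsto(s\omega,v,x_1\omega',x_2,x_3).
\]
Let $(\omega,\omega')$ vary near a fixed pair $(\omega_0,\omega_0')$, and identify $Z$ with its image under $\iota_{\omega_0,\omega_0'}$. Each $P_l$ has $s>0$ and $x=0$, so it sweeps out a sheet of dimension $m$. Each arc has $s=0$ and $x_1>0$, so it sweeps out a sheet of dimension $(m-1)+1=m$. For $\xi\in Z$,
\[
|\iota_{\omega,\omega'}(\xi)-z_0|^2=|\xi-z_0|^2+s(\xi)s(z_0)|\omega-\omega_0|^2+x_1(\xi)x_1(z_0)|\omega'-\omega_0'|^2 .
\]
Here $s(z_0)>0$ and $x_1(z_0)>0$. Together with \eqref{eq:nonosc}, this shows that on each of the $q$ sheets, $|\cdot-z_0|^2$ has a non-degenerate minimum $F_0$ at the base point.

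The tangent directions obtained by varying $\omega$ and $\omega'$ span the orthogonal complement of $\iota_{\omega,\omega'}(Z)$. Hence $W$ is the whole space. By this orthogonality and \eqref{eq:cubic}, the tuple
\[
\iota_{\omega,\omega'}\big(P_0,\dots,P_k,a(\alpha),b(\beta)\big)
\]
is $\delta$-critical whenever $|\alpha|,|\beta|\le c\delta^{1/3}$. It depends on $(\omega,\omega',\alpha,\beta)$ in a bi-Lipschitz way. Every neighborhood of the base tuple thus contains at least
\[
c\,\delta^{-(2m-1)}\big(\delta^{1/3}/\delta\big)^2=c\,\delta^{-(2m+1/3)}
\]
such tuples at mutual distance at least $\delta$.

\emph{Step 3: closing the sheets.} Let $\Psi$ parametrize one of the sheets, with base point $\Psi(0)$. The map $(u,t)\mapsto\Psi(u)+t(\Psi(0)-z_0)$ is an embedding near $0\in\R^m\times\R$. It sends the nonzero points near $0$ with $t\ge0$ outside the closed ball of center $z_0$ and radius $\sqrt{F_0}$. Take a small smooth $m$-sphere in $\{t\ge0\}$ that contains a neighborhood of $0$ in $\{t=0\}$, and replace the sheet by its image. The union $\M$ of these $q$ disjoint spheres has the required properties. \qed

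\section{Proofs of Corollary \ref{cor:dimension} and Corollary \ref{cor:random}}\label{app:cor}

\begin{proof}[Proof of Corollary \ref{cor:dimension}]
The closure of $\X$ satisfies (A) for every $m>\dim_{\rm box}\X$, so Theorem \ref{thm:main} gives the upper bound.

The lower bound is a porosity argument. For each $i<d$, fix a regular $(i+1)$-simplex in the open unit cube. The PD of degree $i$ of its vertex set is a single point. Choose an integer $L=L(d)\ge2$ such that $2\sqrt d/L$ is smaller than the persistence of each of these points.

Consider the nested grids of half-open cubes of side $L^{-k}$. Let $n_k$ be the number of cubes of generation $k$ that meet $\X$. Call a cube \emph{full} if all of its $L^d$ children meet $\X$, and let $f_k$ be the number of full cubes of generation $k$. Then
\begin{equation}\label{eq:porous}
n_{k+1}\le(L^d-1)\,n_k+f_k .
\end{equation}
A full cube contains a finite subset of $\X$ within Hausdorff distance $\sqrt dL^{-k-1}$ of the vertex set of the rescaled simplex. By stability, the PD of this subset has a point of persistence at least $cL^{-k}$, which dies no later than $\sqrt dL^{-k}$. Select at least $cf_k$ full cubes at mutual distance greater than $4\sqrt dL^{-k}$. The offsets of the corresponding subsets stay disjoint up to radius $2\sqrt dL^{-k}$, so their union $\A$ satisfies
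\[
\Pers_\alpha(\A)\ge cf_kL^{-k\alpha}.
\]
If $\alpha>\dim^i_{\rm PH}\X$, it follows that $f_k\le CL^{k\alpha}$. Let $m_1=\log_L(L^d-1)<d$. By \eqref{eq:porous}, $n_k\le C(k+1)L^{k\max\{\alpha,m_1\}}$. Hence
\[
\dim_{\rm box}\X\le\max\{\dim^i_{\rm PH}\X,\ m_1\},
\]
and we can take $m_0=\max\{m_1,(d-1)/2\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
We use two standard bounds, which are recalled in \cite{ACD}. First, $\E[\eps_n^\beta]=O((\log n/n)^{\beta/m})$ for every $\beta>0$. Second, the event $\{\eps_n\ge\tau/4\}$ has exponentially small probability.

The diagram $\dgm_i(\A_n)$ has at most $n^{i+1}$ points, all of bounded persistence. Moreover, $\Pers_\beta(\M)<\infty$ for $\beta>\kappa/2$. So the event $\{\eps_n\ge\tau/4\}$ contributes an exponentially small amount to the expectations in statements 1, 2 and 4, and to that in \eqref{eq:lln}. On the complementary event, we apply Theorem \ref{thm:manifold} with $\eps=\eps_n$.

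Statement 1 follows from its second part, with $\kappa/2<s<p$. For statement 2, choose $s$ with $\kappa/2<s<\min\{p,(p+m)/2\}$. Then $\E[\eps_n^p+\eps_n^{2(p-s)}]=o(n^{1-p/m})$, and we conclude with the first part and \eqref{eq:lln}. Statement 3 follows from the lower bound in the first part and \eqref{eq:lln}. Statement 4 follows from the third part and \eqref{eq:lln}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAC} G. Alberti, L. Ambrosio and P. Cannarsa. On the singularities of convex functions. \emph{Manuscripta Math.} 76 (1992).
\bibitem{ACD2} C. Arnal, D. Cohen-Steiner and V. Divol. Critical points of the distance function to a generic submanifold. arXiv:2312.13147.
\bibitem{ACD} C. Arnal, D. Cohen-Steiner and V. Divol. Wasserstein convergence of \v Cech persistence diagrams for samplings of submanifolds. arXiv:2406.14919.
\bibitem{BPP} L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich, E. Shelukhin and V. Stojisavljevi\'c. Coarse nodal count and topological persistence. arXiv:2206.06347.
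\bibitem{CdSGO} F. Chazal, V. de Silva, M. Glisse and S. Oudot. \emph{The Structure and Stability of Persistence Modules}. Springer, 2016.
\bibitem{CEHM} D. Cohen-Steiner, H. Edelsbrunner, J. Harer and Y. Mileyko. Lipschitz functions have $L_p$-stable persistence. \emph{Found. Comput. Math.} 10 (2010).
\bibitem{DP} V. Divol and W. Polonik. On the choice of weight functions for linear representations of persistence diagrams. \emph{J. Appl. Comput. Topol.} 3 (2019).
\bibitem{Dud} R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory} 10 (1974).
\bibitem{Ede} H. Edelsbrunner. Deformable smooth surface design. \emph{Discrete Comput. Geom.} 21 (1999).
\bibitem{EKK} H. Edelsbrunner, M. Kahle and S. Kanazawa. Maximum persistent Betti numbers of \v Cech complexes. \emph{J. Appl. Comput. Topol.} 10 (2026).
\bibitem{EP} H. Edelsbrunner and J. Pach. Maximum Betti numbers of \v Cech complexes. \emph{Discrete Comput. Geom.} 75 (2026).
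\bibitem{Fu} J. H. G. Fu. Tubular neighborhoods in Euclidean spaces. \emph{Duke Math. J.} 52 (1985).
\bibitem{GTT} A. Goel, K. D. Trinh and K. Tsunoda. Strong law of large numbers for Betti numbers in the thermodynamic regime. \emph{J. Stat. Phys.} 174 (2019).
\bibitem{LL} J.-M. Lasry and P.-L. Lions. A remark on regularization in Hilbert spaces. \emph{Israel J. Math.} 55 (1986).
\bibitem{Lyt} A. Lytchak. Almost convex subsets. \emph{Geom. Dedicata} 115 (2005).
\bibitem{Min} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962).
\bibitem{Per} D. Perez. On $C^0$-persistent homology and trees. arXiv:2012.02634.
\bibitem{Sch} B. Schweinhart. Persistent homology and the upper box dimension. \emph{Discrete Comput. Geom.} 65 (2021).
\bibitem{Yom} Y. Yomdin. Global bounds for the Betti numbers of regular fibers of differentiable mappings. \emph{Topology} 24 (1985).
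\end{thebibliography}

\end{document}
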